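\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\titleformat{\section}{\normalfont\normalsize\bfseries}{\thesection.}{0.5em}{}

\newtheoremstyle{scsl}{1.5ex}{1.5ex}{\slshape}{}{\normalfont}{.}{0.5em}
  {\thmname{\scshape #1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{scsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}

\title{\large\sffamily\bfseries A proof by inversion that
  $\cB_6$ is not a sphere order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of Meyer's theorem that
the Boolean lattice $\cB_6$ is not a sphere order.  Inversion in
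Minkowski space yields two inequalities of Ptolemy type, and
multiplying instances of them over all permutations of the six atoms
yields a contradiction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite poset is a \textsl{sphere order} if it is isomorphic to a
family of closed balls in some Euclidean space, ordered by inclusion.
Let $\cB_n$ denote the \textsl{Boolean lattice} of subsets of
$[n]=\{1,\ldots,n\}$, and let
$\cB_n^\circ=\cB_n\setminus\{\emptyset,[n]\}$.  We omit braces and
commas from subsets, so that $1$ and $123$ stand for $\{1\}$ and
$\{1,2,3\}$.

Record the ball with radius $t$ and center $x\in\RR^{d-1}$ as the
point $(t,x)$ of \textsl{Minkowski space}
$\MM^d=\RR\times\RR^{d-1}$.  Inclusion of balls then becomes the
\textsl{causal order},
$$
(t,x)\preccurlyeq(s,y)
\quad\Longleftrightarrow\quad
\|y-x\|\le s-t,
$$
so a representation of a poset by balls is an \textsl{embedding} of it
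in $\MM^d$, \textit{i.e.}, an order isomorphism onto a
subset~\cite{BW1989,Meyer1993}.  The causal order is preserved by
translations and positive scalings, and is reversed by $X\mapsto-X$.
Set
$$
q(t,x)=t^2-\|x\|^2
\quad\text{and}\quad
\sigma(X,Y)=|q(X-Y)|.
$$
Points $X$ and $Y$ are comparable exactly when $q(X-Y)\ge0$.  We call
$\sigma(X,Y)$ their \textsl{separation}.

Brightwell and Winkler conjectured in 1989 that $\cB_6$ is not a
sphere order~\cite{BW1989}.  That \textsl{some} finite poset fails to
be one was established ten years later by Felsner, Fishburn and
Trotter, using Ramsey theory~\cite{FFT1999}.  The conjecture itself
was proved recently by Meyer~\cite{Meyer2026}, for $\cB_6^\circ$ as
well as for $\cB_6$; his is the only earlier proof we know.  He
chooses six null vectors that witness non-relations, normalizes them
by a minimization that locates their conformal barycenter, and builds
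from them a vector-valued current on the Hasse diagram, which he
verifies to be causal and conserved.  Here we prove the same theorem
without witnesses, barycenter or current, by comparing the separations
of the embedded points themselves.  From~\cite{Meyer2026} we retain
the Minkowski space setting and the use of complementation, but none
of the lemmas.

\section{Conceptual framework}\label{sec:framework}

An embedding of $\cB_6^\circ$ need not have any symmetry.  But if the
order relations force an inequality between two \textsl{products} of
separations, we can multiply that inequality over all relabelings of
the atoms.  The result is the same inequality for geometric means of
separations, and these are fully symmetric.

Inversion supplies such inequalities.  In Euclidean space it turns the
triangle inequality into Ptolemy's, by a classical
argument~\cite{Bogomolny}; Rott, Xu and Zanardini have developed the
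Lorentzian analogue for causally ordered points~\cite{RXZ2026}.  We
apply the same device to two other configurations:  a pair of
unrelated $2$-element chains, and a diamond together with an unrelated
point.

These show that, in geometric mean, a triple has smaller separation
from the atoms unrelated to it than from the atoms below it.  Since
the triples form the middle layer of $\cB_6$, the corresponding
statement holds for co-atoms too.  The inequality for two chains says
that the two statements cannot both be true.

\section{Lorentzian geometry}\label{sec:geometry}

We start with the two inequalities that are to be inverted.

\begin{lemma}\label{lem:basic}
Let $W\preccurlyeq X\preccurlyeq Z$ in $\MM^d$.  Then
\begin{equation}\label{eq:chain}
  \sigma(W,Z)\ge\sigma(W,X)+\sigma(X,Z).
\end{equation}
If also $W\preccurlyeq Y\preccurlyeq Z$, with $Y$ incomparable to $X$,
then
\begin{equation}\label{eq:diamond}
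  \sigma(X,Y)\le\sigma(W,Z).
\end{equation}
\end{lemma}

\begin{proof}
Write $X-W=(a,u)$ and $Z-X=(b,v)$, so that $a\ge\|u\|$ and
$b\ge\|v\|$.  Then~\eqref{eq:chain} follows from the Cauchy-Schwarz
inequality:
$$
q(Z-W)-q(X-W)-q(Z-X)=2(ab-u\cdot v)\ge0.
$$
For~\eqref{eq:diamond}, the vectors $U=(Z-Y)+(X-W)$ and
$V=(Z-X)+(Y-W)$ are both $\succcurlyeq0$, and they equal
$(Z-W)\pm(X-Y)$.  By the parallelogram law,
\[
0\le q(U)+q(V)=2q(Z-W)+2q(X-Y)=2\sigma(W,Z)-2\sigma(X,Y).\qedhere
\]
\end{proof}

When $q(X)\ne0$, define the \textsl{inverse} of $X$ to be
$X^*=-X/q(X)$.

\begin{lemma}\label{lem:inversion}
If $q(X)$ and $q(Y)$ are nonzero, then
\begin{equation}\label{eq:inversion}
  q(X^*-Y^*)=\frac{q(X-Y)}{q(X)q(Y)}.
\end{equation}
If $X\preccurlyeq Y$ and both are incomparable to $0$, then
$X^*\preccurlyeq Y^*$.
\end{lemma}

\begin{proof}
With $\langle\cdot,\cdot\rangle$ the symmetric bilinear form of $q$,
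each side of~\eqref{eq:inversion} expands to
$1/q(X)+1/q(Y)-2\langle X,Y\rangle/\bigl(q(X)q(Y)\bigr)$.

In the second statement, $X^*=\lambda X$ and $Y^*=\mu Y$ with
$\lambda,\mu>0$.  The claim is immediate if $\lambda=\mu$, so let
$\lambda\ne\mu$.  By~\eqref{eq:inversion}, $X^*$ and $Y^*$ are
comparable.  If $Y^*\preccurlyeq X^*$, then
$\mu X\preccurlyeq\mu Y\preccurlyeq\lambda X$, so
$0\preccurlyeq(\lambda-\mu)X$, contrary to $q(X)<0$.
\end{proof}

Combining these two lemmas gives our inequalities between products.

\begin{lemma}\label{lem:ptolemy}
In each of the following statements, assume that the points of
$\MM^d$ involved have pairwise positive separations.
\begin{enumerate}
\item[\textup{(a)}]
If $O\prec Z$ and $X\prec Y$, and each of $O,Z$ is incomparable to
each of $X,Y$, then
\begin{equation}\label{eq:twochains}
  \sigma(O,X)\,\sigma(Z,Y)
  \ge
  \sigma(O,Y)\,\sigma(Z,X)+\sigma(O,Z)\,\sigma(X,Y).
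\end{equation}
\item[\textup{(b)}]
If $W\prec X\prec Z$ and $W\prec Y\prec Z$, with $X$ incomparable to
$Y$, and $O$ is incomparable to all four points, then
\begin{equation}\label{eq:fivepoints}
  \sigma(X,Y)\,\sigma(O,W)\,\sigma(O,Z)
  \le
  \sigma(W,Z)\,\sigma(O,X)\,\sigma(O,Y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases translate $O$ to $0$ and invert the other points.

(a) Lemma~\ref{lem:inversion} gives $X^*\preccurlyeq Y^*$.  Since
$q(Z)>0$, while $q(X)$ and $q(Z-X)$ are negative,
\eqref{eq:inversion} shows that $Z^*$ and $X^*$ are comparable.  We
cannot have $X^*\preccurlyeq Z^*$, because
$Z^*=-Z/q(Z)\preccurlyeq0$ and $X^*$ is incomparable to $0$.  Hence
$Z^*\preccurlyeq X^*\preccurlyeq Y^*$.  By~\eqref{eq:inversion},
inequality~\eqref{eq:chain} for this chain reads
$$
\frac{\sigma(Z,Y)}{\sigma(O,Z)\sigma(O,Y)}
\ge
\frac{\sigma(Z,X)}{\sigma(O,Z)\sigma(O,X)}
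+\frac{\sigma(X,Y)}{\sigma(O,X)\sigma(O,Y)}.
$$

(b) By Lemma~\ref{lem:inversion}, $X^*$ and $Y^*$ both lie above $W^*$
and below $Z^*$, and $q(X^*-Y^*)<0$.  Inequality~\eqref{eq:diamond}
for these four points reads
$$
\frac{\sigma(X,Y)}{\sigma(O,X)\sigma(O,Y)}
\le
\frac{\sigma(W,Z)}{\sigma(O,W)\sigma(O,Z)}.
$$
Clearing denominators gives~\eqref{eq:twochains}
and~\eqref{eq:fivepoints}.
\end{proof}

We remark that~\eqref{eq:twochains} is a bound on conformal
cross-ratios.  Their ranges for the various causal orderings of four
points have been studied in conformal field theory~\cite{Qiao2020},
and we claim no novelty for this inequality by itself.

\section{Embedding constraints for
  \texorpdfstring{$\cB_n$}{Bn}}\label{sec:constraints}

Call an embedding $A\mapsto X_A$ of $\cB_n^\circ$ in $\MM^d$
\textsl{strict} if $\sigma(X_A,X_B)>0$ whenever $A\ne B$.  Any
embedding can be made strict by adding $\varepsilon|A|$ to the first
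coordinate of each $X_A$, for a small $\varepsilon>0$.  Indeed, when
$A\subsetneq B$ this preserves $X_A\prec X_B$ and makes
$q(X_B-X_A)>0$, while the finitely many inequalities $q(X_B-X_A)<0$
for incomparable $A$ and $B$ persist.

For a strict embedding, define the geometric mean over all
permutations of $[n]$,
$$
g(A,B)=\Bigl(\,\prod_{\pi\in S_n}
  \sigma\bigl(X_{\pi(A)},X_{\pi(B)}\bigr)\Bigr)^{1/n!}.
$$
This is symmetric in $A$ and $B$, is positive for $A\ne B$, and
depends only on $|A|$, $|B|$ and $|A\cap B|$.

If some elements of $\cB_n^\circ$ are ordered as in
Lemma~\ref{lem:ptolemy}, so are their images under each $\pi$.
Multiplying over $\pi$ therefore shows that~\eqref{eq:fivepoints}
holds with $g$ in place of $\sigma$.  In~\eqref{eq:twochains} we first
discard either one of the two positive terms on the right, and then
multiply, obtaining a strict inequality for $g$.

\begin{lemma}\label{lem:triples}
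For $n\ge4$, every strict embedding of $\cB_n^\circ$ satisfies
$g(4,123)<g(1,123)$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:twochains} with $(O,Z,X,Y)$ the images of
$(2,12,3,13)$, keeping the first term on the right:
$$
g(2,3)\,g(12,13)>g(2,13)\,g(12,3).
$$
Use~\eqref{eq:fivepoints} with $(O,W,X,Y,Z)$ the images of
$(4,1,12,13,123)$:
$$
g(12,13)\,g(4,1)\,g(4,123)\le g(1,123)\,g(4,12)\,g(4,13).
$$
Now divide the second inequality by the first.  As $g(4,1)=g(2,3)$ and
$g(4,12)=g(4,13)=g(2,13)=g(12,3)$, what remains is the assertion.
\end{proof}

\section{\texorpdfstring{$\cB_6$}{B6} is not a sphere order}
\label{sec:main}

It remains to apply Lemma~\ref{lem:triples} from both ends of the
lattice.

\begin{theorem}[Meyer~\cite{Meyer2026}]\label{thm:main}
Neither $\cB_6$ nor its $62$-element subposet $\cB_6^\circ$ can be
represented by inclusion of balls in a Euclidean space of any
dimension.
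\end{theorem}

\begin{proof}
A representation of either poset would give a strict embedding $X$ of
$\cB_6^\circ$ in some $\MM^d$.  Since $g(1,456)=g(4,123)$,
Lemma~\ref{lem:triples} says that
\begin{equation}\label{eq:below}
  g(1,456)<g(1,123).
\end{equation}
Complementation and negation both reverse order, so
$A\mapsto-X_{[6]\setminus A}$ is another strict embedding.  Its mean
separations are $g([6]\setminus A,[6]\setminus B)$, so for it
\eqref{eq:below} becomes
\begin{equation}\label{eq:above}
  g(123,23456)<g(456,23456).
\end{equation}
Finally, $1\subset123$ and $456\subset23456$, and each set in the
first of these chains is incomparable to each set in the second.
Use~\eqref{eq:twochains} with $(O,Z,X,Y)$ the images of
$(1,123,456,23456)$, this time keeping the second term on the right:
$$
g(1,456)\,g(123,23456)>g(1,123)\,g(456,23456).
$$
The product of~\eqref{eq:below} and~\eqref{eq:above} is the opposite
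inequality, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

The number $6$ enters only in the last step.  In $\cB_n$,
Lemma~\ref{lem:triples} constrains the sets of size $3$ and its dual
constrains the sets of size $n-3$, and these layers coincide when
$n=6$.  No smaller value would do, since $\cB_5$ has a representation
by balls~\cite{BW1989,EZF1998}.

Meyer also uses his current to settle a related conjecture of El-Zahar
and Fateen about configurations of points on a
sphere~\cite{EZF1998,Meyer2026}.  The hypotheses there are weak
inequalities, which allow separations to vanish.  Our argument divides
by separations, and we do not reprove that additional result.

\end{document}
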